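\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remi}[thm]{Reminder}
\newtheorem{nota}[thm]{Notation}

\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\beg}{beg}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gendeg}{gendeg}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ux}{\underline{x}}

\begin{document}

\title[The diagonal bound for deficiency modules]
{A short proof of the diagonal bound for the regularity of deficiency modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated graded module over a Noetherian homogeneous
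ring with Artinian local base ring. Brodmann, Jahangiri and Linh bounded the
Castelnuovo-Mumford regularity of the deficiency modules $K^i(M)$ by explicit
functions of the beginning and the cohomology diagonal $(d^j_M(-j))_j$ of $M$.

We prove their theorem, with the same bounding functions, by one induction on
$i$ and a count of lengths. The argument gives a stronger bound: for $i\geq 2$
we have $\reg(K^i(M))\leq (s+1)^{2^{i-1}}+i-2$, where
$s=\sum_{j<i}\binom{i-1}{j}d^j_M(-j)$, whatever the dimension and the
beginning of $M$.
\end{abstract}

\maketitle

\section{Introduction}

The Castelnuovo-Mumford regularity of a graded module controls its local
cohomology in high degrees. This paper concerns the opposite direction:

\begin{quote}\itshape
Which data control local cohomology in low degrees?
\end{quote}

By local duality, this asks for bounds on the regularity of deficiency
modules. The method of bounding regularity by hyperplane sections goes back to
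Mumford [10]. Bounds for cohomological postulation numbers were given by
Brodmann-Matteotti-Minh [4] and Brodmann-Lashgari [3]. Hoa-Hyry [9] bounded
the regularity of the deficiency modules of a homogeneous algebra over a field
in terms of the regularity of the algebra. Chardin-Ha-Hoa [8] improved this
and extended it to modules, again over a field, by means of free resolutions
and the regularity bounds of [7]. The lecture notes [1] give an account of
the subject.

\smallskip

Let $R=\bigoplus_{n\geq0}R_n$ be a Noetherian homogeneous ring with Artinian
local base ring $R_0$, and let $M$ be a finitely generated graded $R$-module.
Write $K^i(M)$ for its $i$-th deficiency module and $d^j_M(n)$ for the length
of $D^j_{R_+}(M)_n$, where the $D^j_{R_+}$ are the right derived functors of
the $R_+$-transform. The main result of Brodmann-Jahangiri-Linh
[2, Theorem 3.6] involves recursively defined functions $F^i_d$, which are
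recalled in Reminder 4.1. We give a new proof of it (see Corollary 4.3):

\begin{quote}\itshape
If $\dim(M)=d\geq1$ and $0\leq i\leq d$, then
\[\reg(K^i(M))\leq F^i_d\big(d^0_M(0),\dots,d^{d-1}_M(1-d),\beg(M)\big).\]
\end{quote}

Our argument produces a bound which is easier to state and which does not
involve $d$ (see Theorem 3.4):

\begin{quote}\itshape
Let $i\geq2$ and $s=\sum_{j=0}^{i-1}\binom{i-1}{j}d^j_M(-j)$. Put $u_0=0$ and
$u_{k+1}=u_k^2+s$. Then $\reg(K^i(M))\leq u_i+i-1$.
\end{quote}

The idea is as follows. Let $z$ be a general linear form. To see where the
torsion submodule of $K^i(M)$ ends, one needs the generating degree of
$K^i(M/zM)$. In [2] this degree is estimated by the regularity of
$K^i(M/zM)$. As the index $i$ has not dropped, this calls for a double
induction on $i$ and $d$. We observe that the \emph{generating degree of
$K^{i+1}$} can be bounded in the same step as the \emph{torsion of $K^i$}, one
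step before the regularity of $K^{i+1}$ is known. So an induction on $i$
suffices. Moreover, we count lengths only in the torsion submodules, and these
lengths are supplied by the induction itself. We therefore need neither the
estimate [4, Lemma 4.4] for cohomological Hilbert functions nor the depth
bound for canonical modules from [11], both of which are used in [2]. We use
only graded local duality and basic properties of local cohomology.

\smallskip

Several ingredients come from earlier work. The exact sequence of Lemma 3.2 is
due to Schenzel [12, Proposition 2.4]. It is the basic tool in [9] and [2],
and [9, Section 2] already applies it to generating degrees. That the kernel
of $z$ has no gaps above its generating degree is the mechanism of
[2, Proposition 2.5]. To play this off against the total length of the kernel,
computed as the length of a cokernel, is the method of Caviglia-Sbarra
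[6, proof of Theorem 2.4] for ideals. Truncation of $M$ is used as in
[8, Remark 3.1] and [2, Theorem 5.3]. Binomially weighted diagonal sums and
exponents of the form $2^i$ already occur in [4].

\smallskip

Section 2 collects standard facts and Section 3 contains the proof. Section 4
checks numerically that our bound never exceeds $F^i_d$.

\section{Preliminaries}

We fix notation and state the facts we use. A general reference is [5].

\begin{nota}
Let $R$ be as in the introduction, and let $\m_0$ be the maximal ideal of
$R_0$. By a \emph{module} we mean a finitely generated graded $R$-module. We
write $\ell$ for length over $R_0$, and $\N_0$ and $\N$ for the sets of
non-negative and of positive integers. The infimum and the supremum of the
degrees in which a graded object $V$ is non-zero are denoted by $\beg(V)$ and
$\en(V)$. For a module $M$ we set $\Gamma(M):=H^0_{R_+}(M)$ and
\[\gendeg(M):=\en(M/R_+M),\qquad
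\reg(M):=\sup_{j\geq0}\{\en(H^j_{R_+}(M))+j\}.\]
Thus $\Gamma(M)$ is the largest submodule of finite length, and
$\gendeg(M)\leq t$ means that $M_{n+1}=R_1M_n$ for all $n\geq t$.
\end{nota}

\begin{remi}\textit{(Deficiency modules)}
(A) Write $R$ as a graded quotient of $S=S_0[X_1,\dots,X_e]$, where $S_0$ is
an Artinian local Gorenstein ring. The deficiency modules of a module $M$ are
\[K^i(M):=\Ext^{e-i}_S(M,S(-e)).\]
They are finitely generated, and graded local duality [5, Chapter 13] gives
\begin{equation}\label{dual}
\ell(K^i(M)_n)=\ell(H^i_{R_+}(M)_{-n})\quad\text{for all } i \text{ and } n.
\end{equation}
In particular $K^i(M)=0$ for $i>\dim(M)$, and $K^0(M)$ has finite length, with
\begin{equation}\label{K0}
\reg(K^0(M))=\en(K^0(M))\leq-\beg(M).
\end{equation}

(B) Recall that $d^j_M(n):=\ell(D^j_{R_+}(M)_n)$. The natural map
$D^j_{R_+}(M)\to H^{j+1}_{R_+}(M)$ is surjective for $j=0$ and bijective for
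$j>0$. The functors $D^j_{R_+}$ vanish on modules of finite length. So the
functions $d^j_M$ do not change if $M$ is replaced by $M/\Gamma(M)$ or by a
truncation $M_{\geq t}$. By the long exact sequence of $\Ext$, the first
replacement preserves $K^i(M)$ for $i\geq1$, and the second does so for
$i\geq2$.
\end{remi}

\begin{remi}\textit{(Linear forms and submodules)}
(A) A form $z\in R_1$ is \emph{filter regular} on a module $V$ if it is a
non-zerodivisor on $V/\Gamma(V)$. In this case $(0:_Vz)\subseteq\Gamma(V)$,
the map $\Gamma(V)/z\Gamma(V)\to V/zV$ is injective, and
\begin{equation}\label{hyp}
\reg(V)\leq\max\{\en(\Gamma(V)),\reg(V/zV)\}.
\end{equation}
The inequality holds because, for $j\geq1$ and $n+j>\reg(V/zV)$, the form $z$
maps $H^j_{R_+}(V)_n$ injectively to $H^j_{R_+}(V)_{n+1}$, and these
components vanish for $n\gg0$.

(B) The flat base change $R_0\to R_0[X]_{\m_0R_0[X]}$ preserves lengths and
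commutes with $H^j_{R_+}$, $D^j_{R_+}$ and $K^j$. It changes none of our
invariants, so we assume from now on that $R_0/\m_0$ is infinite. By prime
avoidance, any finite family of modules then has a common filter regular
linear form.

(C) If $U\subseteq V$ are modules with $U_n=V_n$ for all $n\geq t$, then
\begin{equation}\label{sub}
\begin{aligned}
\gendeg(U)&\leq\max\{t,\gendeg(V)\},\\
\reg(U)&\leq\max\{t,\reg(V)\}.
\end{aligned}
\end{equation}
The first inequality is clear from Notation 2.1. The second follows from the
cohomology sequence, as $V/U$ has finite length and ends below $t$.
\end{remi}

\section{Regularity of Deficiency Modules}

We first shift the deficiency modules so that the cohomology diagonal lies in
degree $0$.

\begin{defin}
(A) For a module $M$ and $i\in\N_0$ we set
\[L^i(M):=K^i(M)(i-1),\qquad
\sigma_i(M):=\sum_{j=0}^{i-1}\binom{i-1}{j}d^j_M(-j).\]
Then $0=\sigma_0(M)\leq\sigma_1(M)\leq\cdots$. By Reminder 2.2 we have
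\begin{equation}\label{zero}
\ell(L^i(M)_0)\leq d^{i-1}_M(1-i)\leq\sigma_i(M)\quad\text{for } i\geq1.
\end{equation}

(B) For $s\in\N_0$ we set
\[u_0(s):=0,\qquad u_{i+1}(s):=u_i(s)^2+s.\]
These integers are non-decreasing in $i$ and in $s$. For $i\geq1$ we have
$u_i(s)\geq u_1(s)=s$, so that $u_{i+1}(s)+1\leq(u_i(s)+1)^2$. Hence
\begin{equation}\label{closed}
u_i(s)\leq(s+1)^{2^{i-1}}-1\quad\text{for } i\geq1.
\end{equation}
\end{defin}

\begin{lem}
Let $z\in R_1$ be a non-zerodivisor on the module $M$ and let $N:=M/zM$. Then
$\sigma_{i-1}(N)\leq\sigma_i(M)$ for all $i\geq1$, and for all $j\geq0$ there
is an exact sequence of graded modules
\begin{equation}\label{seq}
0\to L^{j+1}(M)/zL^{j+1}(M)\to L^j(N)\to(0:_{L^j(M)}z)\to0.
\end{equation}
\end{lem}

\begin{proof}
Consider $0\to M(-1)\xrightarrow{z}M\to N\to0$. The long exact sequence of the
$D^j_{R_+}$ gives $d^j_N(-j)\leq d^j_M(-j)+d^{j+1}_M(-j-1)$, and the first
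claim follows by Pascal's rule. The long exact sequence of $\Ext$, shifted by
$j-1$, reads
\[L^{j+1}(M)(-1)\xrightarrow{z}L^{j+1}(M)\to L^j(N)\to
L^j(M)\xrightarrow{z}L^j(M)(1),\]
which gives \eqref{seq}.
\end{proof}

In the next result, statements (a) and (b) carry the induction, and (c) and
(d) are read off along the way.

\begin{prop}
Let $i,s\in\N_0$ and write $u_i:=u_i(s)$. Let $M$ be a module with
$\beg(M)\geq2$ and $\sigma_i(M)\leq s$. Then:
\begin{enumerate}
\item[\rm(a)] $\Gamma(L^i(M))_n$ has length at most $u_i$ for $n\geq0$, and
vanishes for $n\geq u_i$;
\item[\rm(b)] $\gendeg(L^{i+1}(M))\leq u_i$;
\item[\rm(c)] $\reg(L^i(M))\leq u_i$;
\item[\rm(d)] $\reg(L^{i+1}(M))\leq u_i$, provided that $\dim(M)\leq i+1$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{K0}, the module $L^0(M)$ vanishes in degrees $\geq0$. This gives (a)
and (c) for $i=0$. All other claims are unaffected by passing to
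$M/\Gamma(M)$, so we assume that $\Gamma(M)=0$. Write $L^j:=L^j(M)$. Choose
$z\in R_1$ filter regular on $M$ and on all $L^j$, and put $N:=M/zM$. Then
$\beg(N)\geq2$ and Lemma 3.2 applies. Under the hypothesis of (d) we have
$\dim(N)\leq i$ and hence $L^{i+1}(N)=0$. By \eqref{seq}, the form $z$ is then
a non-zerodivisor on $L^{i+1}$. So, by \eqref{hyp}, to prove (d) it suffices
to bound $\reg(L^{i+1}/zL^{i+1})$.

We use induction on $i$. The module $L^1/zL^1\subseteq L^0(N)$ vanishes in
degrees $\geq0$, which gives (b) and (d) for $i=0$. Let $i\geq1$. The
statements for $i-1$ hold for $M$ and, by Lemma 3.2, for $N$. Put
\[u:=u_{i-1},\qquad T:=\Gamma(L^i),\qquad G:=T_{\geq0},\qquad
W:=(0:_{L^i}z)\subseteq T.\]

(a) We have embeddings
$T/zT\hookrightarrow L^i/zL^i\hookrightarrow L^{i-1}(N)$, so $T/zT$ embeds in
$\Gamma(L^{i-1}(N))$. The module $G/zG$ agrees with $T/zT$ in positive degrees
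and equals $T_0$ in degree $0$. Hence \eqref{zero} and statement (a) for $N$
give
\[\ell(G/zG)\leq s+(u-1)u=u_i-u.\]
As $G_{-1}=0$ and $\ell(G_n)\leq\ell(G_{n-1})+\ell((G/zG)_n)$, we get
$\ell(T_n)\leq u_i$ for all $n\geq0$.

Since $G$ has finite length, the kernel and the cokernel of $z$ on $G$ have
the same length. Thus $\ell(W_{\geq0})\leq u_i-u$, and one of the $u_i-u+1$
components $W_u,\dots,W_{u_i}$ is zero. By \eqref{seq}, the module $W$ is a
quotient of $L^i(N)$, so that $\gendeg(W)\leq u$ by statement (b) for $N$.
Therefore all later components of $W$ vanish too, and $W_n=0$ for $n\geq u_i$.
If $T\neq0$, its last non-zero component lies in $W$. Hence $T_n=0$ for
$n\geq u_i$.

(b), (d) By \eqref{seq}, the module $L^{i+1}/zL^{i+1}$ is a submodule of
$L^i(N)$ with quotient $W$. So the two agree in degrees $\geq u_i$. Now
\eqref{sub} and statement (b) for $N$ give
\[\gendeg(L^{i+1})=\gendeg(L^{i+1}/zL^{i+1})\leq u_i.\]
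If $\dim(M)\leq i+1$, then \eqref{sub} and statement (d) for $N$ likewise give
$\reg(L^{i+1}/zL^{i+1})\leq u_i$.

(c) The module $L^i/zL^i$ is a submodule of $L^{i-1}(N)$ with quotient
$(0:_{L^{i-1}}z)\subseteq\Gamma(L^{i-1})$. This quotient vanishes in degrees
$\geq u$, by statement (a) for $M$ and $i-1$. So \eqref{sub} and statement (c)
for $N$ give $\reg(L^i/zL^i)\leq u$. As $\en(T)<u_i$, we conclude by
\eqref{hyp}.
\end{proof}

A truncation removes the hypothesis on the beginning of $M$ and yields our
main result.

\begin{thm}
Let $M$ be a finitely generated graded $R$-module.
\begin{enumerate}
\item[\rm(a)] $\reg(K^1(M))\leq\max\{d^0_M(0),\,1-\beg(M)\}$.
\item[\rm(b)] If $i\geq2$, then $\reg(K^i(M))\leq u_i(\sigma_i(M))+i-1$.
\item[\rm(c)] If $\dim(M)\leq1$, then $\reg(K^1(M))\leq1-\beg(M)$.
\item[\rm(d)] If $d\geq2$ and $\dim(M)\leq d$, then
\[\reg(K^d(M))\leq u_{d-1}(\sigma_{d-1}(M))+d-1.\]
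\end{enumerate}
\end{thm}

\begin{proof}
Let $M':=M_{\geq2}$. By Reminder 2.2(B) we have $\sigma_i(M')=\sigma_i(M)$ for
all $i$, and $\reg(K^i(M))=\reg(L^i(M'))+i-1$ for $i\geq2$. So (b) and (d)
follow from Proposition 3.3(c) and (d).

In the exact sequence $0\to K^1(M)\to K^1(M')\to K^0(M/M')$, the last module
vanishes in degrees $\geq1-\beg(M)$, by \eqref{K0}. We may assume that
$M\neq0$, and \eqref{sub} gives
\[\reg(K^1(M))\leq\max\{\reg(L^1(M')),\,1-\beg(M)\}.\]
Now (a) follows from Proposition 3.3(c) with $i=1$. A shift of $M$ changes
both sides of (c) by the same amount, so there we may assume that $\beg(M)=1$.
Then (c) follows from Proposition 3.3(d) with $i=0$.
\end{proof}

\begin{rem}
The bound stated in the abstract follows from Theorem 3.4(b) and
\eqref{closed}. Suppose that $\en(H^j_{R_+}(M))+j\leq r$ for all $j\geq2$, and
let $p_M$ be the Hilbert polynomial of $M$. Then
$\sigma_i(M(r))=d^0_M(r)=p_M(r)$ for $i\geq1$, and so
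\[\reg(K^i(M))\leq(p_M(r)+1)^{2^{i-1}}+i-2-r\quad\text{for } i\geq2.\]
This may be compared with [2, Theorem 4.2] and with [8, Theorem 3.5]. In the
latter, $R_0$ is a field and the exponent is $2^{\dim(M)-2}$ for all $i\geq2$.
\end{rem}

\section{Bounding $\reg(K^i(M))$ in Terms of the Functions $F^i_d$}

To recover [2, Theorem 3.6] exactly as it is stated there, it remains to
compare numbers.

\begin{remi}\textit{(The functions of {\rm[2, Definition 3.4]})}
Let $d\in\N$, $\ux=(x_0,\dots,x_{d-1})\in\N_0^d$ and $y\in\Z$. Put
$\ux':=(x_0+x_1,\dots,x_{d-2}+x_{d-1})$. The argument $y$ is the same
throughout the recursion, and we write $F^i_d(\ux)$ for $F^i_d(\ux,y)$. The
initial values are $F^0_d(\ux):=-y$, $F^1_1(\ux):=1-y$ and
\[F^1_d(\ux):=\max\{0,1-y\}+\sum_{k=0}^{d-2}\binom{d-1}{k}x_{d-k-2}
\quad\text{for } d\geq2.\]
For $2\leq i\leq d-1$ one sets
\[F^i_d(\ux):=t+\sum_{j=0}^{i-1}\binom{t-j-1}{i-j-1}
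\sum_{l=0}^{i-j-1}\binom{i-j-1}{l}x_{i-l-1},\]
where
\[t:=\max\{F^{i-1}_{d-1}(\ux')+1,\ F^{i-1}_d(\ux)+2,\ F^i_{d-1}(\ux')\}.\]
Finally, $F^2_2(\ux):=F^1_2(\ux)+2$ and
\[F^d_d(\ux):=\max\{F^{d-1}_{d-1}(\ux')+1,\ F^{d-1}_d(\ux)+2\}
\quad\text{for } d\geq3.\]
\end{remi}

\begin{lem}
Let $1\leq i\leq d-1$ and $\sigma_i(\ux):=\sum_{j=0}^{i-1}\binom{i-1}{j}x_j$.
Then
\[F^i_d(\ux)\geq u_i(\sigma_i(\ux))+i-1.\]
\end{lem}

\begin{proof}
For $i=1$ this says that $F^1_d(\ux)\geq x_0$, which is clear. Let $i\geq2$,
and put
\[s:=\sigma_i(\ux)=\sigma_{i-1}(\ux'),\qquad u:=u_{i-1}(s),\qquad
b:=\binom{u+i-2}{i-1}.\]
By induction on $i$ we have $t\geq F^{i-1}_{d-1}(\ux')+1\geq u+i-1$ and
$t\geq F^{i-1}_d(\ux)+2\geq i$. So all summands in the definition of
$F^i_d(\ux)$ are non-negative. Keeping only $t$ and the summand with $j=0$, we
get $F^i_d(\ux)\geq u+sb+i-1$. It remains to show that $u+sb\geq u^2+s$.

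If $s=0$, then $u=0$ and this is clear. Otherwise $u\geq s\geq1$, and it is
enough to know that $sb\geq u^2$. This holds for $i=2$, where $b=u=s$. It
holds for $i\geq4$, where $b\geq\binom{u+2}{3}=u^2+\binom{u}{3}$. It holds for
$i=3$ and $s\geq2$, where $sb\geq u(u+1)$. In the remaining case $i=3$, $s=1$
we have $u=2$ and $b=3$, so that $u+sb=5=u^2+s$.
\end{proof}

\begin{cor}[{[2, Theorem 3.6 and Corollary 3.7]}]
Let $d\in\N$, $\ux\in\N_0^d$ and $y\in\Z$. Let $M$ be a finitely generated
graded $R$-module with $\dim(M)\leq d$, $\beg(M)\geq y$ and
$d^j_M(-j)\leq x_j$ for $0\leq j<d$. Then
\[\reg(K^i(M))\leq F^i_d(x_0,\dots,x_{d-1},y)\quad\text{for } 0\leq i\leq d.\]
\end{cor}

\begin{proof}
For $i=0$ this is \eqref{K0}. For $i=1$ it follows from Theorem 3.4(c) if
$d=1$, and from Theorem 3.4(a) if $d\geq2$. For $2\leq i<d$ we combine Theorem
3.4(b) with Lemma 4.2, noting that $\sigma_i(M)\leq\sigma_i(\ux)$. For
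$i=d\geq2$, Theorem 3.4(d) and Lemma 4.2 give
$\reg(K^d(M))\leq F^{d-1}_d(\ux)+1\leq F^d_d(\ux)$.
\end{proof}

\end{document}
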